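# Exact scaling function of the crossing probability for the q-state Potts model with q > 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\pi_s$, the probability that Fortuin–Kasteleyn clusters cross a periodic $L\times L$ lattice in exactly one direction. For every $q>4$ we prove an asymptotic formula for $\pi_s$ throughout the transition window. The thermal scaling index is $y=2$. The scaling function is elementary and is not Gaussian. The amplitude is $\pi^{-1}L\,e^{-2\sigma L}\sinh\sigma$, where $\sigma$ is the order–disorder interface tension.

## I. Introduction.

Crossing probabilities are a standard tool for locating a transition and measuring its exponents. Vasilyev [1] simulated $\pi_s$ for the Potts model and fitted it by a Gaussian in $(\beta-\beta_c(L))L^y$. For $q=5,6,8,10$ he found $y$ between $1.53$ and $1.89$, and left the meaning of these values open. He fitted the amplitude by $A_0e^{-aL}$ when $L$ exceeds the correlation length.

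The transition is of first order for all $q>4$ [2]. Finite-size scaling with periodic boundary conditions was established for large $q$ by Borgs, Kotecký and Miracle-Solé [3]. Borgs and Imbrie [4] analysed interface prefactors in long cylinders by perturbative methods.

The picture of a strip of one phase between two freely moving interfaces is familiar from simulations [5]. Formulas for the interface tension were derived, without proof, by Borgs and Janke [6] and by Fujimoto [7].

The closest rigorous work for all $q>4$ is that of Dober, Glazman and Ott [8,9]. They found the Brownian limits of one and of two interfaces forced by boundary conditions. Baxter's formula for the latent heat was recently proved by D'Alimonte [10].

Here we determine $\pi_s$ up to a factor $1+o(1)$. To our knowledge this has not been done before, even for large $q$. Let $\beta_c=\log(1+\sqrt q)$, define $\lambda>0$ by $2\cosh\lambda=\sqrt q$, and put

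$$\kappa_n=\frac{\sinh(n\lambda/2)}{\cosh n\lambda},\qquad \sigma=\frac\lambda2+2\sum_{n\ge1}\frac{(-1)^n\kappa_n}{n},\qquad \Delta=2(1+q^{-1/2})\tanh\frac\lambda2\prod_{n\ge1}\tanh^2n\lambda .$$

**Theorem.** *Let $q>4$ be real, and take periodic boundary conditions. As $L\to\infty$, uniformly for $t$ in bounded sets,*

$$\pi_s\Big(\beta_c+\frac{t}{\Delta L^2};L\Big)\sim\frac{\sinh\sigma}{\pi}\,L\,e^{-2\sigma L}\,\Phi(t),\qquad \Phi(t)=\frac{q\,(e^t-1)}{t\,(1+qe^t)},\tag{1}$$

*where $\Phi(0)=q/(q+1)$. The same formula holds for the probability of wrapping around the torus in exactly one direction.*

The proof uses the mixing and Ornstein–Zernike theorems of [8], and the observation of [9] that the FKG inequality makes two interfaces repel. We compute the weight of one closed interface by the Bethe ansatz, show that two such interfaces are asymptotically independent, and show that all other ways of crossing are negligible.

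## II. Crossing probabilities.

### A. Crossing probabilities on the torus.

We work on $\mathbb Z_L\times\mathbb Z_M$, with $M=L$ unless stated otherwise. A set $\upsilon$ of open edges has weight $(e^\beta-1)^{|\upsilon|}q^{\#\text{clusters}}$.

Cut the torus open to the square $\{0,\dots,L-1\}^2$. Let $S_h$ be the event that an open path crosses this square horizontally and none crosses it vertically. Define $S_v$ symmetrically. Then $\pi_s$ is the probability of $S_h\cup S_v$.

Clusters are separated from dual clusters by loops. By Euler's formula, the weight at $\beta_c$ is proportional to

$$\sqrt q^{\,\#\text{loops}}\,q^{\mathbf 1_O},\tag{2}$$

where $O$ is the event that a cluster wraps in two independent directions.

We call non-contractible loops and circuits *essential*. The essential loops are even in number and share one homology class, up to sign. Wrapping in exactly one direction means that essential loops exist. Let $W_h$ and $W_v$ be the events that there are exactly two, of class $(1,0)$ and $(0,1)$ respectively.

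### B. The Potts model as a three-state percolation.

We recall the couplings of [11,12] in a form suited to the torus.

A *corner* $a=(a^\bullet,a^\circ)$ is a vertex together with an incident face, and is drawn midway between them. Each corner lies on one loop. Orient the loops, and set $s(a)=1$ if $a^\bullet$ is on the left and $s(a)=-1$ otherwise. Give right and left turns the weights $e^{\lambda/4}$ and $e^{-\lambda/4}$. The two orientations of a contractible loop then have total weight $\sqrt q$. Each orientation of an essential loop has weight $1$.

The *walls* $\eta$ and $\eta'$ are the sets of edges and of dual edges across which $s$ changes. They are even subgraphs and do not cross each other.

Given $s$, the edges of $\eta$ are open and those crossed by $\eta'$ are closed, each with weight $1$. Any other edge has weight $e^{s\lambda/2}$ if open and $e^{-s\lambda/2}$ if closed. Thus $s$ is a six-vertex configuration with weights $(1,1,\mathbf c)$, where $\mathbf c=2\cosh(\lambda/2)>2$.

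The rule $h(a^\bullet)-h(a^\circ)=s(a)$ defines a multivalued height, even on vertices and odd on faces. Vertex heights change only across $\eta'$, and face heights only across $\eta$. The class $[\eta]=[\eta']\in\mathbb Z_2^2$ is half the sum of the classes of the oriented loops.

Now let $\omega$ assign a state $-$, $0$ or $+$ to every edge. Write $\omega^+$ for the set of $+$ edges and $\omega^-$ for the duals of the $-$ edges. With $\operatorname{cyc}$ denoting the cycle rank, put

$$\mathbb P(\omega)=\mathcal Z^{-1}(\mathbf c-2)^{\#\{e:\,\omega_e=0\}}\,2^{\operatorname{cyc}(\omega^+)+\operatorname{cyc}(\omega^-)}.$$

This is the self-dual Ashkin–Teller random-cluster measure. Duality exchanges $+$ and $-$. The cycle rank is supermodular, so $\mathbb P$ satisfies the FKG lattice condition for the order $-<0<+$. In particular, an event increasing in $\omega^+$ and an event increasing in $\omega^-$ are negatively correlated.

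Extend $\mathbb P$ as follows, using one independent auxiliary variable for each possible cluster and for each edge.

1. In every cluster of $\omega^+$ and of $\omega^-$ choose a uniform even subgraph. This gives $\eta$ and $\eta'$.
2. If $[\eta]=[\eta']$, choose by a fair coin one of the two functions $s$ with these walls.
3. Sample $\upsilon$ given $s$ with the weights above.

Since $1+1+(\mathbf c-2)=\mathbf c$, each oriented loop configuration has probability equal to its weight divided by $2\mathcal Z$. Put $\mathsf W(\upsilon)=\sqrt q^{\,\#\text{loops}}/2\mathcal Z$. If $\upsilon$ has no essential loops, then $\mathsf W(\upsilon)=\mathbb P(\upsilon)$. If it has $2j>0$ of them, then

$$\mathsf W(\upsilon)=\tfrac12q^j\,\mathbb P(\upsilon,\ \text{all essential loops are oriented in parallel})\ \ge\ \mathbb P(\upsilon).\tag{3}$$

### C. Known results.

Distances are in the sup norm, and $B(z,n)$ is the box of radius $n$ about $z$. The constants $c,C>0$ depend only on $q$. We use three facts about the plane.

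**(K1)** [8] Condition $\omega$ to be all $+$, or all $-$, outside $B(e,n)$. The two resulting laws of $\omega_e$ differ by at most $Ce^{-cn}$. In particular the infinite-volume measure is unique and mixing.

**(K2)** [8] Let $G(z)$ be the probability that $\omega^+$ connects $0$ to $z$, which is the Ashkin–Teller two-point function. There is a norm $\mathfrak n$ such that $G(z)\asymp|z|^{-1/2}e^{-\mathfrak n(z)}$.

**(K3)** Let $\phi^0$ and $\phi^1$ be the free and wired random-cluster measures at $\beta_c$. Open connections under $\phi^0$, and dual connections under $\phi^1$, decay exponentially [2]. Limits of torus measures are Gibbs measures, and hence mixtures of $\phi^0$ and $\phi^1$ [13]. The edge densities satisfy $\Delta=2(1+q^{-1/2})(\phi^1(e)-\phi^0(e))$ [10].

Put $m=\mathfrak n(1,0)$. Lemma 5 will show that $m=\sigma$. Symmetry and convexity give $\mathfrak n(z)\ge m|z|$. We also need the bound

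$$G(z)\le C|z|^{-1/2}\exp\big(-m|z_1|-cz_2^2/|z|\big).\tag{4}$$

To prove it, note that $\sum_yG(n,y)$ is log-convex along even $n$, by reflection positivity of the Ashkin–Teller model in lattice lines. It is therefore at most $Ce^{-mn}$. For $0<u\le1$, keep only the terms with $|y|\le un$ and use (K2). This gives $u\sqrt n\,e^{-n(\mathfrak n(1,u)-m)}\le C$. Taking $n$ to be a large multiple of $u^{-2}$ yields $\mathfrak n(1,u)-m\ge cu^2$, and convexity gives (4).

## III. Scaling of $\pi_s(\beta;L)$ at the first-order transition.

Put $r=\lceil\log^2L\rceil$ and $R=\lceil L^{2/3}\rceil$. Note that $e^{-cr}$ is smaller than any power of $1/L$.

### A. Decoupling.

The first lemma is a torus version of Alexander's ratio mixing [14].

**Lemma 1.** *Let $M\ge L$. For edge sets $F,F'$ put $\epsilon=\sum_{e\in F}e^{-c\min(d(e,F'),L)}$, with $c$ a small constant. If $\epsilon$ is small enough, events determined by $F$ and by $F'$ are independent up to a factor $1+O(\epsilon)$.*

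*Suppose also that $F$ is a rectangle or horizontal band with at most $L^4$ edges, and has the same $L/8$-neighbourhood in two tori, or in a torus and the plane. Then the two probabilities of any event in $F$ agree up to a factor $1+o(1)$.*

*Proof.* Let $\delta(e)=\min(d(e,F'),L/4)$ and $U=\{e:\delta(e)/2\le d(e,F)\le2\delta(e)\}$. This set separates $F$ from $F'$. If $f\in F$ is nearest to $e\in U$, then $d(e,f)\le2\delta(e)$ and $\delta(f)\le3\delta(e)$. Hence errors that are exponentially small in $\delta(e)$ sum over $U$ to $O(\epsilon)$.

Fix configurations $\zeta_1,\zeta_2$ on $F$ and $\chi_1,\chi_2$ on $F'$. The four conditional laws of $\omega|_U$ lie between those given all $-$ and all $+$ on $F\cup F'$. By monotone coupling and (K1), they are within $O(\epsilon)$ in total variation. By (K1) and (K2), a cluster crosses $U$ with probability $O(\epsilon)$. So there is an uncrossed configuration $u$ on $U$ whose four probabilities agree up to $1+O(\epsilon)$.

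Given $u$, the weight factorizes between the two sides of $U$. The restricted partition functions therefore satisfy

$$Z(u,\zeta_1,\chi_1)Z(u,\zeta_2,\chi_2)=Z(u,\zeta_1,\chi_2)Z(u,\zeta_2,\chi_1).$$

By the choice of $u$, the same identity without $u$ holds up to $1+O(\epsilon)$. Summing over configurations gives the first claim.

For the second claim, let $F'$ be the complement of the neighbourhood, and take $\chi_1,\chi_2$ in the two different graphs. The extreme conditional laws are the same in both, so the argument is unchanged. ∎

By conditioning on the auxiliary variables, the lemma extends to events that involve them.

### B. Shape of one interface.

In this subsection $L\le M\le L^2$. All statements also hold for $\omega^-$, with columns shifted by $1/2$.

A cluster of $\omega^\pm$ of diameter at least $r$ is called *large*, and so are its vertices. A *$\pm$ crossing* is a path of $\omega^\pm$ across the slab $1\le x_1\le L-2$. Let $H^\pm$ be the event that one exists. The *bulk* is the slab $r^2\le x_1\le L-r^2$, and the *seam zone* is the complementary slab.

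We call $\omega^+$ *thin* if the following three conditions hold.

- (i) No $+$ path of diameter at least $r^3$ lies in a vertical slab of width $2r^2$.
- (ii) For each bulk column, the large $+$ vertices within distance $r$ of it form a set of diameter at most $2r^3$.
- (iii) Any two large $+$ vertices in the bulk are at vertical distance at most $R$.

Failure to be thin is an increasing event.

**Lemma 2.** *We have $\mathbb P(H^+)\le L^Ce^{-mL}$ and $\mathbb P(H^+,\ \omega^+\text{ not thin})\le e^{-mL-cr}$.*

*Proof.* By Lemma 1 and (K2), a path of diameter $n\le L/8$ exists with probability at most $L^Ce^{-mn}$.

Consider a slab of width $w\le L/20$. A path across it either has diameter at least $L/8$ or can be compared with the plane. So, by (4), such a path with endpoints at vertical distance at least $n$, where $n\le L$, exists with probability at most

$$L^Ce^{-mw-cn^2/L}.\tag{5}$$

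Cut $0\le x_1\le L$ into a bounded number of such slabs, and shrink each by $C\log L$. By Lemma 1, events in different slabs are independent up to a bounded factor. On $H^+$ every slab is crossed, and the latter event has probability at most $L^Ce^{-mL}$.

If (i) fails, make the offending slab one of the pieces. A union bound over its position gives $L^Ce^{-m(L-2r^2)-mr^3}$.

Suppose that (i) holds and (ii) fails at column $n$. Make $|x_1-n|\le r^2/2$ one of the pieces, and choose a path across every piece. The path in the central piece has diameter less than $r^3$. Hence some large vertex $z$ is farther than $3r$ from all the chosen paths. So every slab is crossed outside $B(z,3r)$, while $z$ is large. By Lemma 1 this costs an additional factor $L^Ce^{-cr}$.

Finally, suppose that (ii) holds and (iii) fails. Include the columns of the two offending vertices among the cuts. By (ii), the endpoints of paths across consecutive bulk slabs are within $2r^3$ of each other. So one of these paths has vertical displacement at least $cR$. By (5) this costs a factor $e^{-cR^2/L}$. ∎

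When $H^+$ holds and $\omega^+$ is thin, the large $+$ vertices of the middle column lie in a short interval. Let $Y^+$ be the ordinate of the lowest one. By (i) and (iii), every $+$ path of diameter at least $2r^3$ stays within vertical distance $2R$ of $Y^+$.

**Lemma 3.** *Let $u$ and $u'$ lie in the left and right boundary columns of the bulk. Let $K^+(u,u')$ be the increasing event that $H^+$ holds and $u,u'$ are large. Then*

$$\mathbb P(K^+(u,u'))\le r^CL^{-1/2}e^{-mL}.$$

*Proof.* By Lemma 2 we may assume that $\omega^+$ is thin. Take a crossing, and a vertex $w$ of it in the middle column. By (i) and (ii), its points within distance $r$ of the lines $x_1=0$, $L/2$, $L$ lie within $3r^3$ of $u$, $w$, $u'$ respectively.

Put $g=C\log r$. The crossing contains paths across the slabs $[g,L/2-g]$ and $[L/2+g,L-g]$. Let $F_1,F_2$ be the parts of these slabs that obey the restriction just found and lie within vertical distance $4R$ of $w$. For these sets $\epsilon\le r^Ce^{-cg}+L^Ce^{-cr}$, which is small.

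Lemma 1 decouples the two paths and compares each with the plane. Given $w$, there are $r^C$ choices for their endpoints. Apply (4) to both paths and sum the Gaussian factor over $w$. The result is at most $r^CL^{-1}L^{1/2}e^{-m(L-4g)}$, and $e^{4mg}\le r^C$. ∎

### C. Weight of one interface.

Put

$$\delta_L=\sqrt{\frac{\sinh\sigma}{2\pi L}}\;e^{-\sigma L}.$$

Consider the six-vertex model with zero height increment around the horizontal cycle. Let $k$ be the increment around the vertical cycle.

**Lemma 4.** *As $L\to\infty$, we have $\lim_{M\to\infty}\operatorname{Var}(k)/M\sim2\delta_L$.*

The method is that of nonlinear integral equations for Bethe roots [15], written here in Laurent coefficients.

*Proof. Step 1: the transfer matrix.* Put $x=e^{-\lambda}$. Let $T(z)$ be the row transfer matrix on $2L$ columns, restricted to $L$ up arrows, with vertex weights

$$\big(1-xy,\ \ y-x,\ \ (1-x^2)\sqrt{y/x}\big).$$

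Here $y=\zeta z$ and $y=z/\zeta$ in alternate columns. The arrow on one horizontal edge carries a factor $e^{\pm\mu}$.

At $y=1$ the weights are proportional to $(1,1,\mathbf c)$. At $y=x$ and $y=1/x$ the vertex splits into two arcs, in the two opposite ways. So for $\zeta=\sqrt x$ the matrix $V=T(x^{1/2})T(x^{-1/2})$ adds two staggered layers of isotropic vertices, with opposite shifts. These form one row of our torus, and $\operatorname{Tr}V^M$ is proportional to the expectation of $e^{\mu k}$.

The matrix $V$ is primitive. If $\Lambda_V(\mu)$ is its Perron eigenvalue, the limit in the lemma equals $(\log\Lambda_V)''(0)$.

For numbers $z_1,\dots,z_L$ put $P(z)=\prod(1-z/z_j)$, $\tilde P(z)=\prod(1-zz_j)$ and $\Pi=\prod z_j$. Define

$$D(z)=[(1-x\zeta z)(1-xz/\zeta)]^L,\qquad \mathfrak a(z)=(-z)^Le^{-2\mu}\,\Pi\,\frac{D(1/z)P(x^2z)}{D(z)\tilde P(x^2/z)}.\tag{6}$$

If the $z_j$ are distinct zeros of $1+\mathfrak a$, the algebraic Bethe ansatz [16] gives a vector, possibly zero, on which every $T(z)$ acts by

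$$\Lambda(z)=\Big(\frac zx\Big)^L\,\frac{e^\mu D(z)\tilde P(x^2/z)}{\Pi\,P(z)}\,\big(1+\mathfrak a(z)\big).\tag{7}$$

*Step 2: construction of the roots.* Write $x_0=e^{-\lambda}$. For now let the parameters range over $0\le x\le x_0$, $\sqrt{x_0}\le\zeta\le1$ and $|\mu|\le1$. Define

$$\psi_0(z)=\prod_{n\ge0}\frac{1-x^{4n+1}z}{1-x^{4n+3}z},\qquad \psi(z)=\psi_0(\zeta z)\psi_0(z/\zeta),\qquad E(z)=-z\,\frac{\psi(1/z)}{\psi(z)}.$$

Then $[\psi(z)\psi(x^2z)]^L=D(z)$ and, for $x>0$, $E(1/z)=E(x^2z)=1/E(z)$. By the maximum principle, $|E|<1$ on $x^2<|z|<1$.

Fix $\rho$ slightly larger than $\sqrt{x_0}$. The number $\epsilon=\max_{|z|=\rho}|E|^L$ is exponentially small, uniformly in the parameters. On the annulus $\rho\le|z|\le1/\rho$, the function $E$ has no zeros or poles and has winding number one.

For $f$ analytic on this annulus with $|f|\le1$, put $\mathfrak b=E^Le^{f-\mu}$. Let $d_n$ be the $n$th Laurent coefficient of $\log(1+\mathfrak b)$ on the inner circle, minus that of $\log(1+1/\mathfrak b)$ on the outer circle. Consider the equation

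$$f(z)=\sum_{n\in\mathbb Z}\frac{x^{2|n|}}{1+x^{2|n|}}\,d_nz^n.\tag{8}$$

Both $d_n$ and its Lipschitz constant in $f$ are $O(\epsilon\rho^{-|n|})$, and $x<\rho$. So for large $L$ the right side is a contraction. Its fixed point satisfies $f=O(\epsilon)$ and is analytic in the parameters.

By the argument principle, $1+\mathfrak b$ has $L$ zeros in the annulus. Take these as the $z_j$. Then $1+\mathfrak b=Pe^g$ with $g$ analytic on the annulus. On $|z|\le\rho$ write $P=\psi^Le^{p}$ and $\tilde P=\psi^Le^{\tilde p}$, with $p(0)=\tilde p(0)=0$. Write also $\Pi=e^{\mu+p_0}$. On the inner and outer circles respectively, with a suitable branch of $p_0$,

$$\log(1+\mathfrak b)=g+L\log\psi+p,\qquad \log(1+1/\mathfrak b)=g+L\log\psi+\tilde p(1/z)-p_0-f.$$

Subtracting Laurent coefficients and using (8), we get

$$p_n=\frac{d_n}{1+x^{2n}}\quad(n\ge0),\qquad \tilde p_n=-\frac{d_{-n}}{1+x^{2n}}\quad(n\ge1).\tag{9}$$

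Hence $f=p_0+p(x^2z)-\tilde p(x^2/z)$. By (6), this says exactly that $\mathfrak b=\mathfrak a$. So the $z_j$ solve the Bethe equations.

*Step 3: identification of the eigenvalue.* Take $\zeta=1$ and $\mu=0$. At $x=0$ we have $f=0$, $P=1+(-z)^L$ and $\Pi=1$. The Jacobian matrix $\partial\log\mathfrak a(z_i)/\partial\log z_j$ is then $L$ times the identity plus the all-ones matrix, which is invertible.

The Gaudin–Korepin formula [16] expresses the pairing of the Bethe vector with its dual as this Jacobian determinant times an explicit factor. That factor is nonzero when the roots are distinct, $D(z_j^{\pm1})\ne0$ and $z_i\ne x^2z_j$. Thus the Bethe vector is nonzero for small $x>0$.

As $x\to0$, the matrix $x^LT(1)$ tends to the one that exchanges the two alternating states and annihilates the others. Its eigenvalues are $1,-1,0$, while (7) gives $x^L\Lambda(1)\to1$. So on an open set of real parameters the Bethe vector is the Perron vector $\Psi$ of $T(1)$.

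The matrix $T(1)$ is nonnegative and irreducible for all our real parameters with $x>0$, so $\Psi$ is analytic in them. The identity $T(z)\Psi=\Lambda(z)\Psi$ therefore extends to the whole range. Since $\Psi>0$, it gives the Perron eigenvalue of $V$.

*Step 4: asymptotics.* Return to $x=x_0$ and $\zeta=\sqrt x$. Since $D(x^{-1/2})=0$, only one term of (7) survives at each of the points $z=x^{\pm1/2}$. Using (9), we find, up to additive constants independent of $\mu$,

$$\log\Lambda_V=\log\frac{P(x^{3/2})\tilde P(x^{3/2})}{P(x^{1/2})\tilde P(x^{1/2})}=\sum_{n\ge1}\kappa_n(d_{-n}-d_n).$$

Write $E^L=\sum c_nz^n$. Then $d_n=e^{-\mu}c_n-e^\mu c_{-n}+O(\epsilon^2\rho^{-|n|})$. Since $\sum\kappa_n\rho^{-n}<\infty$,

$$\log\Lambda_V=\text{const}+2J\cosh\mu+O(\epsilon^2),\qquad J=\sum_{n\ge1}\kappa_n(c_{-n}-c_n).\tag{10}$$

Let $\tau(z)=z^{1/2}\psi_0(1/z)/\psi_0(z)$. Then $E=-\tau(\zeta z)\tau(z/\zeta)$. Put $w=\tau(z/\zeta)/\tau(\zeta z)$. Expanding the products near $|z|=1$ gives

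$$\log w=\frac\lambda2+\sum_{n\ge1}\frac{\kappa_n}{n}(z^n+z^{-n}),\qquad\text{so that}\qquad J=\frac1{2\pi i}\oint_{|z|=1}E^L\,d\log w .$$

We have $w(1/z)=w(z)$ and $w(x^2z)=1/w(z)$. So $E+E^{-1}+w+w^{-1}$ is an elliptic function on $\mathbb C^*/x^{2\mathbb Z}$, with at most simple poles at $x^{1/2}$ and $x^{3/2}$. The first pole cancels because $\tau(1)^2=1$. An elliptic function with at most one simple pole is constant.

At $z=-1$ we have $E=1$ and $w=e^\sigma=|\tau(-\sqrt x)|^{-2}$. This exceeds $1$, by the maximum principle for $\tau^2$ on $x^2<|z|<1$. Hence $\sigma>0$ and

$$E+E^{-1}+w+w^{-1}=2+2\cosh\sigma.\tag{11}$$

Move the contour to $|z|=x$. The only singularity passed is the pole of $w$ at $x^{1/2}$, where $E^L$ vanishes, so there is no residue. On the new contour the two symmetries of $w$ give $w=e^{i\theta}$, and its winding number is one. By (11), $E=e^{-\varepsilon(\theta)}$ there, where $\cosh\varepsilon=\cosh\sigma+1-\cos\theta$. Laplace's method gives

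$$J=\int_{-\pi}^{\pi}e^{-L\varepsilon(\theta)}\frac{d\theta}{2\pi}\sim\delta_L .$$

It remains to bound $\epsilon$. On $|z|=\sqrt x$ we have $|E|=1/|w|=e^{-u}$ with $u=u(z)>0$. By (11), $\cosh u\ge\cosh^2(\sigma/2)$, so $2u>\sigma$. Thus $\epsilon^2=o(\delta_L)$ if $\rho$ is close enough to $\sqrt x$. Formula (10) holds for complex $|\mu|\le1$, so Cauchy's estimate allows us to differentiate it twice. ∎

A *ring* is a circuit of class $(1,0)$. Let $A^\pm$ be the event that $\omega^\pm$ contains a ring. Let $A^\pm_I$ be the event that it contains one inside the horizontal band $I$, and let $|I|$ be the height of that band.

**Lemma 5.** *We have $m=\sigma$. On the $L\times L$ torus, $\mathbb P(A^\pm)\sim2L\delta_L$ and $\mathbb P(A_I^\pm)=(|I|/L+o(1))\,\mathbb P(A^\pm)$.*

*Proof.* First let $L\le M\le L^2$. Place twenty evenly spaced points on a row, and join consecutive ones inside boxes of radius $L/8$. By FKG, Lemma 1 and (K2), this gives $\mathbb P(A^+)\ge L^{-C}e^{-mL}$.

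By Lemma 2, $\omega^+$ is therefore thin with overwhelming probability given $A^+$. By translation invariance $Y^+$ is uniform, so

$$\mathbb P(A^+_I)=\big(|I|+O(R)\big)\,\mathbb P(A^+)/M.\tag{12}$$

Let $\alpha$ be the value of $\mathbb P(A^+)/M$ at $M=L$. Applying Lemma 1 to a band of height $L/2$ shows that the value at $M=L^2$ is $(1+o(1))\alpha$. By duality, the same holds for $A^-$.

Now fix a large $L$ and let $M\to\infty$. By finite energy, every band of height $M/4$ contains rings of both signs, except with probability exponentially small in $M$. We ignore that event. Then $\mathbb P([\eta]=[\eta']\mid\omega)=1/2$, so the six-vertex conditioning does not change the law of $\omega$. The horizontal height increment vanishes automatically.

Rings of opposite signs are disjoint. Group the rings into $N$ maximal blocks of consecutive rings of one sign, and choose one ring in each block. The height is constant on each ring.

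Between consecutive chosen rings the height changes by $\pm1$. Indeed, a change of $3$ or more would produce two level lines between them, giving two more alternations of sign. Reversing $s$ between two consecutive chosen rings preserves its conditional law and reverses that increment only. Hence $\operatorname{Var}(k\mid\omega)=N$. (A relation of this kind appears in [17].)

We claim that $\mathbb EN/M\sim\alpha$. Let $X_y$ be the sign of the highest ring contained in the band $[y-M/2,y]$. It changes exactly $N$ times as $y$ goes round the torus, and at most $O(L)$ times in $I_0=[-10R,L]$.

Call a configuration exceptional if rings of both signs meet $I_0$, or if a ring of vertical extent greater than $4R$ meets $I_0$. This has probability at most $e^{-mL-cr}$, for the following reasons. A path from $I_0$ that leaves the surrounding band of height $L^2/2$ costs $e^{-cL^2}$, by repeated use of Lemma 1. Inside that band we can compare with $M=L^2$ and use Lemma 2 and FKG.

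In a non-exceptional configuration, $X$ changes at most once in $I_0$. A change in $(0,L]$ implies that $[-4R,L]$ contains a ring of sign $-X_{-10R}$. Conversely, such a ring in $[0,L]$ implies a change in $I_0$. By Lemma 1 and (12), both ring events have probability $(1+o(1))L\alpha$. The claim follows by stationarity.

Lemma 4 now gives $\alpha\sim2\delta_L$. Since $\alpha=L^{O(1)}e^{-mL}$, it follows that $m=\sigma$. ∎

### D. Two interfaces.

From now on $M=L$. We call a quantity *negligible* if it is $o(Le^{-2\sigma L})$.

**Lemma 6.** *The configurations with essential loops have total $\mathsf W$-weight $o(1)$. Those outside $W_h\cup W_v$ have negligible weight.*

*Proof.* By (3), we may suppose that the $2j$ essential loops are oriented in parallel. The height is then well defined modulo $2j$.

For an odd residue $n$, consider the dual edges that separate heights $n-1$ and $n+1$, oriented by the direction of increase. They form a cycle homologous to one essential loop. So $\eta'$ contains an essential circuit of height $n$. Likewise $\eta$ contains an essential circuit. These circuits avoid the loops, so they have the same class as the essential loops.

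Let $p_*\le L^Ce^{-\sigma L}$ be the probability that $\omega^+$ contains an essential circuit. For $j=1$, FKG bounds the weight by $qp_*^2$. If both coordinates of the class are nonzero, then $H^+\cap H^-$ holds and $\omega^+$ is not thin. This is negligible by Lemma 2 and FKG.

For $j\ge2$, the $j$ circuits of $\eta'$ have different heights, so they lie in different components of the complement of $\omega^+$. Fix one face in each component, and reveal the components in turn, together with their boundary edges. The first reveals essential circuits of both signs, which has probability at most $p_*^2$.

At each later step let $F$ be the set of revealed edges. By Euler's formula, $\operatorname{cyc}(\omega^+)$ is the number of complementary components, minus one, plus the homological rank of $\omega^+$. This rank is $0$, $1$ or $2$. So the conditional law outside $F$ is within a factor $16$ of the law given $\omega_F\equiv+$. By FKG, a further essential $-$ circuit has conditional probability at most $16p_*$.

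The total weight is at most $\sum_{j\ge2}(16qL^2)^jp_*^{j+1}$, which is negligible. ∎

We next describe the phases between the interfaces. The walls of each cluster that is not large bound a set of corners near that cluster. Put $s_0(a)=-1$ if $a$ lies in an odd number of these sets, and $s_0(a)=1$ otherwise. Applying step 3 of Section II B to $s_0$ and to $-s_0$ gives two bond configurations, each defined by a local rule. In the plane we make the same construction using all clusters.

**Lemma 7.** *In the plane, these two configurations have the laws $\phi^0$ and $\phi^1$, in some order.*

*Proof.* The two laws are ergodic by (K1), and they are dual to each other. On the torus, with probability tending to one there is no large cluster, and then $s=\pm s_0$.

By (2) and Lemma 6, any limit of the critical torus measures is therefore at least a positive multiple of each of the two laws. By (K3) and ergodicity, each law is $\phi^0$ or $\phi^1$. By duality both occur. ∎

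Name the configurations $\upsilon^0$ and $\upsilon^1$ accordingly, on the torus as well. Call a point $z$ *good* if both of the following hold, and *bad* otherwise:

- no large cluster meets $B(z,4r)$;
- inside $B(z,3r)$, no open path of $\upsilon^0$ and no dual path of $\upsilon^1$ has diameter at least $r$.

This event is determined in $B(z,6r)$. By Lemmas 1 and 7, (K2) and (K3), it fails with probability at most $e^{-cr}$. Along a horizontal line of good points, $\upsilon^1$ has an open ring and $\upsilon^0$ has a dual ring.

Let $\mathcal G$ be the event that $H^+\cap H^-$ holds, both $\omega^\pm$ are thin, and for every choice of crossings $\gamma^\pm$ all bad points lie within $8r$ of $\gamma^+\cup\gamma^-$. If the last condition fails at $z$, then $z$ is bad and $H^+\cap H^-$ occurs outside $B(z,8r)$. So Lemmas 1 and 2 and FKG give

$$\mathbb P\big((H^+\cap H^-)\setminus\mathcal G\big)\le e^{-2\sigma L-cr}.\tag{13}$$

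We shall use the following observation twice.

**(★)** *Suppose that $\mathcal G$ holds, that $Y^+$ and $Y^-$ are at least $20R$ apart, and that each of the two walls crosses the line $x_1=\lfloor L/2\rfloor+1/4$ an odd number of times. Remove the bands of half-height $3R$ about $Y^\pm$. Then all remaining points are good, and $\upsilon$ equals $\upsilon^0$ on one remaining band and $\upsilon^1$ on the other.*

Indeed, $s/s_0$ changes only across large clusters, so it is constant on each remaining band. Along the given line it changes an odd number of times near $Y^+$, so the two constants are opposite.

Define the normalized edge density

$$X=\frac{|\upsilon|/2L^2-\phi^0(e)}{\phi^1(e)-\phi^0(e)}.$$

**Lemma 8.** *We have $\mathsf W(W_h)\sim\frac q2(L\delta_L)^2$. Under $\mathsf W$ conditioned on $W_h$, the event $S_h$ has probability tending to one, and $X$ converges in law to the uniform distribution on $[0,1]$.*

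*Proof.* Let $\mathcal M=\{[\eta]=[\eta']=(1,0)\}$. By (3) and Lemma 6, the restriction of $\mathsf W$ to $W_h$ equals $\frac q2\mathbb P(\mathcal M,\ \upsilon\in\cdot\,)$ up to a negligible error.

By (13), $\mathcal M\setminus(A^+\cap A^-)$ is negligible. On $A^+\cap A^-$ every essential circuit of $\omega^\pm$ is a ring, so $\mathbb P(\mathcal M\mid\omega)=1/4$.

Divide the torus into $n$ equal horizontal bands $I_1,\dots,I_n$. If $I_i$ and $I_j$ are neither equal nor adjacent, Lemmas 1 and 5 give

$$\mathbb P(A^+_{I_i}\cap A^-_{I_j})\sim(2L\delta_L/n)^2.$$

By FKG, the other pairs contribute at most $(3/n+o(1))(2L\delta_L)^2$. By FKG and (12), the configurations with $Y^+$ or $Y^-$ within $2R$ of a band boundary are negligible.

Let $L\to\infty$ and then $n\to\infty$. We obtain $\mathbb P(\mathcal M)\sim(L\delta_L)^2$. We also obtain that, given $\mathcal M$, the positions $Y^\pm/L$ are asymptotically independent and uniform.

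Thus (★) applies with conditional probability tending to one. One band contains an open ring and the other a dual ring, and both can be chosen away from the top side of the square. This gives $S_h$. The fair coin decides which band carries $\upsilon^1$, so the area fraction of that band is asymptotically uniform.

Finally, in each square of side $L/n$ the edge density of $\upsilon^0$ tends to $\phi^0(e)$ in probability, and that of $\upsilon^1$ to $\phi^1(e)$. This follows from the ergodic theorem and Lemma 1. By Lemma 1 it remains true given $A^+_{I_i}\cap A^-_{I_j}$, for squares at distance at least $L/n$ from those bands. So $X$ differs from the area fraction by $O(1/n)+o(1)$. ∎

### E. Contractible loops.

The square can also be crossed without any wrapping. Such configurations must be bounded more precisely than by their exponential rate.

**Lemma 9.** *The configurations in $S_h$ with no essential loops have negligible $\mathsf W$-weight.*

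*Proof.* On $S_h$, both an open path and a dual path cross the square horizontally. Hence an arc of some loop crosses the slab from a corner $a$ with $x_1=1/4$ to a corner $b$ with $x_1=L-5/4$.

*Step 1: insertion of two defects.* Orient the loops, and then reverse this arc alone. The loop through $a$ and $b$ still has two possible states. Their turning weights are reciprocal, so they sum to at least $2$, in place of $\sqrt q$.

Before the reversal, the walls had class zero. The reversal adds to them, modulo 2, the open walk and the dual walk that flank the arc. So the new walls $\hat\eta$ and $\hat\eta'$ have odd vertices $\{a^\bullet,b^\bullet\}$ and $\{a^\circ,b^\circ\}$. Each of them crosses every vertical cut of the slab an odd number of times.

To represent such configurations under $\mathbb P$, choose by a fixed rule a path $p\subset\omega^+$ from $a^\bullet$ to $b^\bullet$ and a path $p'\subset\omega^-$ from $a^\circ$ to $b^\circ$, when they exist. Put $\hat\eta=\eta\triangle p$ and $\hat\eta'=\eta'\triangle p'$. This is a bijection from even subgraphs to subgraphs with the required odd vertices. Then apply steps 2 and 3 of Section II B, with $s$ changing sign also at $a$ and $b$.

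Let $\mathcal E_{ab}$ be the event that the outcome is a configuration of the kind described above. The weight in the lemma is at most $\frac{\sqrt q}{2}\sum_{a,b}\mathbb P(\mathcal E_{ab})$.

On $\mathcal E_{ab}$, decompose $\hat\eta$ into circuits and a path from $a^\bullet$ to $b^\bullet$. One of these crosses the middle line an odd number of times, and so contains a crossing. The same holds for $\hat\eta'$. By (13), we may therefore assume $\mathcal G$. Fix crossings $\gamma^\pm$.

*Step 2: the defects are within $30r$ of $\gamma^+\cup\gamma^-$.* Suppose that $a$ is not. Then all points within $20r$ of $a$ are good, so $p$, $p'$ and $b$ lie within $r+1$ of $a$.

The arc passes through a point $z$ at distance $10r$ from $a$. In $B(z,3r)$ the configuration $\upsilon$ equals $\upsilon^0$ or $\upsilon^1$. But the arc is flanked there by an open path and a dual path of diameter at least $r$, which contradicts the goodness of $z$. The same argument applies to $b$.

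*Step 3: $Y^+$ and $Y^-$ are less than $20R$ apart.* By Step 2, the defects and the paths $p,p'$ lie in the bands removed in (★). If $p$ or $p'$ reaches the middle line, it belongs to a large cluster. So the proof of (★) applies to $\hat\eta,\hat\eta'$.

If $Y^\pm$ were at least $20R$ apart, $\upsilon$ would therefore have an open ring and a dual ring. It would then have an essential loop, which is excluded.

*Step 4: summation.* Choose large $\pm$ vertices $u_\pm$ and $u'_\pm$ in the two boundary columns of the bulk. By Lemma 3 and FKG, a prescribed quadruple occurs with probability at most

$$r^CL^{-1}e^{-2\sigma L}.\tag{14}$$

It remains to count the possible $(a,b,u_\pm,u'_\pm)$. Distances are measured on the torus, and *close* means within $O(r^3)$.

Suppose first that $d(a,b)>10r^3$. By (i), the path $p$ leaves the seam zone. Follow it from each end until it first does so. By (i) and (ii), each of $a,b$ is within $4r^3$ of $u_+$ or $u'_+$, and they cannot both be that near the same one. The same holds for $p'$. By (iii), $d(a,b)\le2R$. So there are at most $r^CLR$ choices.

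Suppose next that $d(a,b)\le10r^3$. Decompose the part of $\hat\eta$ in the seam zone into circuits and paths. An odd number of path ends lies on each side of the zone, and the only other ends are $a^\bullet$ and $b^\bullet$. So either a path joins the two sides, or $a^\bullet$ and $b^\bullet$ are joined to different sides.

In both cases (i) and (ii) show that $u_+$ is close to $u'_+$. Likewise $u_-$ is close to $u'_-$. By Step 2, one of these pairs is close to $a$. By Step 3, the other is within $O(R)$ of $a$. Again there are at most $r^CLR$ choices.

Multiplying by (14) gives $r^CR\,e^{-2\sigma L}$, which is negligible. ∎

### F. The scaling function.

*Proof of the Theorem.* Let $\beta=\beta_c+t/(\Delta L^2)$. Then

$$\log\frac{e^\beta-1}{\sqrt q}=(1+q^{-1/2})\frac{t}{\Delta L^2}+O(L^{-4}).$$

By (2) and (K3), the weight of $\upsilon$ is proportional to $\mathsf W(\upsilon)\,q^{\mathbf 1_O}e^{tX+o(1)}$, uniformly in $\upsilon$. The variable $X$ is bounded.

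With $\mathbb P$-probability tending to one, all points are good. Then $\upsilon$ is $\upsilon^0$ or $\upsilon^1$, each with probability $1/2$. In the first case $O$ fails and $X\to0$. In the second, $O$ holds and $X\to1$. Together with Lemma 6, this shows that the total weight tends to $(1+qe^t)/2$.

By Lemmas 6, 8 and 9 and rotation symmetry, $S_h\cup S_v$ differs from $W_h\cup W_v$ by a negligible weight. So does the event of wrapping in exactly one direction. The event $O$ fails on $W_h\cup W_v$. Hence

$$\pi_s\sim\frac{2\cdot\frac q2(L\delta_L)^2\int_0^1e^{tX}\,dX}{(1+qe^t)/2}=2(L\delta_L)^2\,\Phi(t).$$

This is (1). ∎

The position of the peak follows. Put $u=t/2$ and $\ell(u)=\coth u-1/u$. Then $\Phi'$ has the sign of $\ell(u)-\tanh(u+\frac12\log q)$.

The numbers $\ell$ and $\ell'$ are the mean and variance of a random variable in $(-1,1)$, so $\ell'<1-\ell^2$. Thus $\operatorname{artanh}\ell(u)-u$ decreases strictly from $+\infty$ to $-\infty$. So $\Phi$ has a unique maximum, at the solution $t_*<-\log q$ of

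$$\coth\frac{t}{2}-\frac2t=\tanh\frac{t+\log q}{2}.$$

## IV. Summary.

For every $q>4$, with periodic boundary conditions:

- The scaling variable is $t=\Delta(\beta-\beta_c)L^2$. The limiting thermal index is $y=2$, above the values fitted in [1].
- The scaling function is $\Phi(t)$ of (1). It is asymmetric and decays like $1/|t|$, so it is not Gaussian.
- In any fixed window of $t$ around $t_*$, the maximum of $\pi_s$ lies at $\beta_c+(t_*+o(1))/(\Delta L^2)$.
- At the transition point, $\pi_s\sim\frac{q\sinh\sigma}{\pi(q+1)}\,L\,e^{-2\sigma L}$. The exponential law of [1] thus carries a prefactor $L$ with an explicit constant.

These statements concern fixed $q$ and $L\to\infty$. They do not address the logarithmic law reported in [1] for sizes below the correlation length.
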